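\documentclass[oneside, a4paper, 10pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage[left=2cm,right=2cm,top=3cm,bottom=3cm]{geometry}

\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\M}{\operatorname{M}}
\newcommand{\Prob}{\operatorname{Prob}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\im}{\operatorname{im}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cW}{\mathcal{W}}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{\large\textbf{THE THRESHOLD FOR POLE PLACEMENT BY STATIC OUTPUT FEEDBACK OVER A FINITE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

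\begin{document}
\maketitle

\begin{abstract}
A generic linear system with $n$ states, $m$ inputs and $p$ outputs can be given any characteristic polynomial by static output feedback if $mp \geq n$ and the field is algebraically closed, or if $mp>n$ and the field is $\mathbb{R}$. We find the corresponding condition over a finite field $\F_q$. For fixed $q$ and $m \geq 2$, the threshold for a random system is $mp = n + \log_q n + O(1)$. Above it almost every controllable system admits all polynomials, and below it almost no system does. We also show that $mp-n \rightarrow \infty$ suffices for one prescribed polynomial, and that the number of feedback matrices giving a prescribed irreducible polynomial is asymptotically Poisson when $mp-n$ is constant.
\end{abstract}

%---------------------------------------------------------------
\section{Introduction} \label{Sec1}

A linear system over a field $\F$ with $n$ states, $m$ inputs and $p$ outputs is a triple
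$$
(A,B,C) \in \M_n(\F) \times \M_{n \times m}(\F) \times \M_{p \times n}(\F).
$$
Write $\chi(A) := \det(sI-A)$. A monic polynomial $f \in \F[s]$ of degree $n$ is \emph{assignable} if the equation
\begin{equation} \label{eq1a}
\chi(A+BKC) = f
\end{equation}
has a solution $K \in \M_{m \times p}(\F)$. The system is \emph{pole assignable} if every such $f$ is assignable. The pole placement problem asks which systems have this property.

A necessary condition is that $(A,B)$ be \emph{controllable}, which means that the columns of $B, AB, A^2B, \ldots$ span $\F^n$. For state feedback ($C=I_n$) it is also sufficient, by the work of Wonham \cite{Won67} and Heymann \cite{Hey68}. For general $C$, (\ref{eq1a}) consists of $n$ nonlinear equations in $mp$ unknowns, and the answer depends on the field.

\begin{proposition} \label{prop11}
(\cite{BB81}, \cite{GR10}, \cite{Wan92}) Over an algebraically closed field, a generic system is pole assignable if and only if $mp \geq n$. Over $\mathbb{R}$, a generic system is pole assignable if $mp>n$.
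\end{proposition}

The first statement is due to Brockett and Byrnes over $\mathbb{C}$, and to Gorla and Rosenthal in arbitrary characteristic. The second is Wang's theorem. Its strict inequality cannot be relaxed in general, as shown by Eremenko and Gabrielov \cite{EG02}. The proofs use the surjectivity of finite morphisms and the real implicit function theorem, and neither produces rational points over a small finite field. To our knowledge, the condition that replaces Proposition \ref{prop11} over a finite field has not been determined.

From now on $\F = \F_q$, and ``random'' means uniformly distributed unless we specify otherwise. A random pair $(A,B)$ is controllable with probability
\begin{equation} \label{eq1b}
\prod_{i=m}^{n+m-1}(1-q^{-i}) > \frac{1}{4}
\end{equation}
(see \cite{KP89}, \cite{HJL16}). Our first theorem locates the threshold for pole assignability up to an additive constant, for every finite field and every fixed $m \geq 2$.

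\begin{theorem} \label{thm12}
(Theorem \ref{main1}) Fix $q$ and $m \geq 2$. There is a constant $\Gamma = \Gamma(q,m)$ such that, for a random system with $p=p(n)$ outputs,
$$
\lim_{n \rightarrow \infty} \Prob\big((A,B,C) \text{ is pole assignable}\big) =
\begin{cases}
\prod_{i \geq m}(1-q^{-i}) & \text{if } mp \geq n + \log_q n + \Gamma, \\
0 & \text{if } mp \leq n + \log_q n - \Gamma.
\end{cases}
$$
\end{theorem}

We record three consequences.
\begin{itemize}
\item By (\ref{eq1b}), almost every controllable system above the threshold is pole assignable.
\item Wang's theorem has no analogue over a fixed finite field, even if $mp>n$ is replaced by $mp>n+r$ for an arbitrarily large constant $r$.
\item By transposition, the same threshold holds when $p \geq 2$ is fixed and $m$ grows.
\end{itemize}

The term $\log_q n$ is a coupon collector effect: about $nq^n$ independent samples are needed to see all $q^n$ polynomials. The $q^{mp}$ polynomials $\chi(A+BKC)$ are far from independent, since $O(n^2)$ field elements determine all of them. Our second theorem shows that they nevertheless have Poisson statistics. Put
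$$
\alpha := \prod_{i=1}^{m-1}(1-q^{-i}).
$$

\begin{theorem} \label{thm13}
(Theorem \ref{main2}) Fix $q$ and $m \geq 2$, condition the random system on $(A,B)$ being controllable, and let $f_n$ be monic of degree $n$. If $mp-n \rightarrow \infty$, then $f_n$ is assignable with probability tending to $1$. If $mp-n=r$ is constant and $f_n$ is irreducible, then the number of solutions of $\chi(A+BKC)=f_n$ converges in distribution to a Poisson variable of mean $\alpha q^r$.
\end{theorem}

To solve (\ref{eq1a}) is to find a state feedback $M$ with $\chi(A+BM)=f$ whose rows lie in the row space of $C$. In Section \ref{Sec2} we show that the set of these state feedbacks has small Fourier coefficients outside a small set of frequencies \emph{which does not depend on $f$}. For this we replace the linear pencil by a $2 \times 2$ polynomial matrix and apply Kloosterman's form of the circle method \cite{Klo26}.

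In Section \ref{Sec3} we study the intersection of such a set with a random affine space of matrices. The main task is to make the probability of an empty intersection small enough for a union bound over all $f$. One step adapts the increasing chain argument of Guruswami, H{\aa}stad and Kopparty \cite{GHK11}. The two theorems are deduced in Section \ref{Sec4}.

We do not treat the case in which $m$ and $p$ both tend to infinity, and we do not locate the transition inside the window of width $2\Gamma$.

Throughout, $q$ and $m \geq 2$ are fixed and $n$ is sufficiently large. Constants and error terms depend only on $q$ and $m$. We fix a nontrivial additive character $\psi$ of $\F$. We use the standard fact that a nonzero polynomial of degree at most $n$ has at most $q^{o(n)}$ monic divisors.

%---------------------------------------------------------------
\section{State feedbacks with a given characteristic polynomial} \label{Sec2}

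Let $\cM := \M_{m \times n}(\F)$ and
$$
\eta := \frac{1}{200m^2}, \qquad c := \frac{\eta}{2}, \qquad h := \left\lfloor \frac{n}{10m^2} \right\rfloor .
$$
A \emph{slice} in the direction $u \in \F^m \setminus \{0\}$ is a subset $\{ M+uv : v \in \M_{1 \times n}(\F) \}$ of $\cM$. Let $\Xi \subset \F^n$ satisfy $|\Xi| \leq q^{n/(2m)}$. We call a set $S \subset \cM$ \emph{$\Xi$-regular} if it has the following properties.
\begin{itemize}
\item[(R1)] $|S| \geq q^{mn-n}/4$.
\item[(R2)] Every slice contains at most $q^{n/(8m)}$ points of $S$.
\item[(R3)] $\left| \sum_{M \in S} \psi(\tr M\xi) \right| \leq q^{-cn}|S|$ for every $\xi \in \M_{n \times m}(\F)$ with a column outside $\Xi$.
\end{itemize}

The \emph{feedback class} of $(A,B)$ consists of the pairs $(P(A+BM)P^{-1}, PBR)$ with $P$, $R$ invertible and $M \in \cM$. Let $J_a$ be the map $(x_0, \ldots, x_{a-1}) \mapsto (x_1, \ldots, x_{a-1}, 0)$ on $\F^a$. Brunovsk\'y's theorem \cite{Bru70}, which holds over any field (see \cite{FH15}), says that the class of a controllable pair contains a pair of the following form. The first matrix is $J_{a_1} \oplus \cdots \oplus J_{a_m}$ with $a_i \geq 0$ and $\sum a_i = n$. The $i$-th column of the second is the last basis vector of the $i$-th block, or zero if $a_i=0$.

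In particular there are at most $(n+1)^m$ controllable classes. We call a controllable pair \emph{typical} if its class contains a proportion at least $n^{-m-1}$ of all pairs. By (\ref{eq1b}), a random controllable pair is typical with probability $1-O(1/n)$.

\begin{theorem} \label{thm21}
Let $(A,B)$ be typical. There are a set $\Xi \subset \F^n$ with $|\Xi| \leq q^{n/(2m)}$ and, for each monic $f$ of degree $n$, a set
$$
S_f \subset T_f := \{ M \in \cM : \chi(A+BM)=f \}
$$
such that $S_f \cup S_g$ is $\Xi$-regular for all $f$ and $g$, including $f=g$. If $f$ is irreducible, then $S_f = T_f$ and $|S_f| = \alpha q^{mn-n}$.
\end{theorem}

\subsection{Some lemmas} \label{Sub21}

Let $d(A,b)$ be the dimension of the span of $b, Ab, A^2b, \ldots$. This span does not change when $A$ is replaced by $A+bv$ for a row vector $v$. Moreover,
\begin{equation} \label{eq2a}
\chi(A+bv) = \chi(A) \Big( 1 - \sum_{j \geq 0} vA^jb \, s^{-j-1} \Big).
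\end{equation}
Hence $v \mapsto \chi(A+bv)$ is an affine map of rank $d(A,b)$. If $d(A,b)=n$, it is a bijection onto the monic polynomials of degree $n$.

The first lemma is a counting version of Heymann's lemma \cite{Hey68}. For irreducible $f$ and equal $a_i$, the formula is equivalent to the splitting subspace theorem of Chen and Tseng \cite{CT13}; see Ram \cite{Ram26} for more general counts. We give a direct proof.

\begin{lemma} \label{lem22}
Suppose that $(A,B)$ is controllable and $B$ has rank $m$. Then $|T_f| \geq \alpha q^{mn-n}$, with equality if $f$ is irreducible.
\end{lemma}

\begin{proof}
Let $b$ be the first column of $B$ and let $M$ be random. We claim that $d(A+BM,b)=n$ with probability $\alpha$. Define
$$
x_1 := b, \quad x_{i+1} := (A+BM)x_i, \quad V_i := \langle x_1, \ldots, x_i \rangle, \quad r_i := \dim(V_i + \im B) - i.
$$
Suppose that $i<n$ and that $x_1, \ldots, x_i$ are independent. Given $Mx_1, \ldots, Mx_{i-1}$, the vector $x_{i+1}$ is uniform on $Ax_i + \im B$. There are two cases.
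\begin{itemize}
\item If $Ax_i \notin V_i + \im B$, then $x_{i+1} \notin V_i$ and $r_{i+1}=r_i$.
\item If $Ax_i \in V_i + \im B$, then $r_i>0$, since otherwise $V_i$ would be a proper $A$-invariant subspace containing $\im B$. With probability $1-q^{-r_i}$ we have $x_{i+1} \notin V_i$, and then $r_{i+1}=r_i-1$.
\end{itemize}
If $x_1, \ldots, x_n$ are independent, then $r_n=0$. By downward induction on $i$, the conditional probability of reaching a basis from stage $i$ is $\prod_{r=1}^{r_i}(1-q^{-r})$. Since $r_1=m-1$, the claim follows.

Partition $\cM$ into slices in the direction of the first coordinate vector. By (\ref{eq2a}), each slice on which $d(A+BM,b)=n$ contains exactly one point of $T_f$. If $f$ is irreducible, the other slices contain none.
\end{proof}

\begin{lemma} \label{lem23}
Let $(A,B)$ be typical and let $M \in \cM$ be random. Then $B$ has rank $m$, and the following hold.
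\begin{itemize}
\item[(a)] For each $f$, the probability that $M \in T_f$ and $d(A+BM,Bu) < (1-\eta)n$ for some $u \neq 0$ is at most $q^{-n-\eta n+o(n)}$.
\item[(b)] Let $n_0 := \lfloor (1/2-\eta)n \rfloor$. The probability that the vectors $(A+BM)^jBu_i$ ($i=1,2$, $0 \leq j<n_0$) are dependent for some independent $u_1, u_2 \in \F^m$ is at most $q^{-2\eta n+o(n)}$.
\end{itemize}
\end{lemma}

\begin{proof}
Each of these probabilities depends only on the feedback class of $(A,B)$. Its average over all pairs is the probability of the same event for a random pair $(A',B')$ in place of $(A+BM,B)$. For a typical pair it is at most $n^{m+1}$ times this average, so it suffices to treat $(A',B')$. In the same way $B$ has rank $m$, because $B'$ has smaller rank with probability at most $q^{m-n}$.

(a) Fix $u \neq 0$, put $b=B'u$, and fix a factorization $f=g_1g_2$ into monic polynomials with $d := \deg g_1$. Given that $b, \ldots, A'^{d-1}b$ are independent, the vector $A'^db$ is uniform. So $b$ has minimal polynomial $g_1$ with probability at most $q^{-n}$. Given these vectors, $A'$ induces a random endomorphism of the quotient by their span.

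Reiner's formula \cite{Rei61} says that a random $k \times k$ matrix has characteristic polynomial $\prod P_i^{e_i}$ (of degree $k$, with $P_i$ distinct, monic and irreducible) with probability
$$
q^{-k} \frac{F(q,k)}{\prod_i F(q^{\deg P_i}, e_i)}, \qquad \text{where } F(x,k) := \prod_{j=1}^{k}(1-x^{-j}) \in \left( \tfrac{1}{4}, 1 \right].
$$
So the induced endomorphism has characteristic polynomial $g_2$ with probability at most $q^{d-n+o(n)}$. Now sum over $u$ and over the divisors $g_1$ of $f$ with $d<(1-\eta)n$.

(b) Fix $u_1$, $u_2$ and reveal the $2n_0$ vectors in order of increasing $j$. Each is uniform as long as its predecessors are independent. The probability of a dependence is therefore at most $q^{2n_0-n} \leq q^{-2\eta n}$.
\end{proof}

Give $\F((1/s))$ the absolute value with $|s|=q$, and the Haar measure for which $\T := \{ |\theta|<1 \}$ has measure $1$. Let $\| \theta \|$ be the distance from $\theta$ to $\F[s]$. Let $\ee(\theta)$ be the value of $\psi$ at the coefficient of $s^{-1}$ in $\theta$. We need a bound for Kloosterman sums that holds in every characteristic.

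\begin{lemma} \label{lem24}
Let $g,w,r \in \F[s]$, where $r$ is monic and has $\omega(r)$ distinct prime factors. Write $\bar{t}$ for the inverse of $t$ modulo $r$. Then
$$
\Big| \sum_{t \in (\F[s]/r)^{\times}} \ee \Big( \frac{gt+w\bar{t}}{r} \Big) \Big| \leq 2^{\omega(r)} |r|^{4/5} |\gcd(r,g)|^{1/5}.
$$
\end{lemma}

\begin{proof}
By the Chinese remainder theorem we may assume that $r=P^k$ with $P$ prime. Let $P^j = \gcd(g,w,r)$. The bound is trivial if $j=k$. Otherwise the sum is $|P|^j$ times the sum for $(g/P^j, w/P^j, P^{k-j})$, so we may assume that $j=0$.

For $k=1$, Weil's bound \cite[Theorem 5.45]{LN97} gives $2|P|^{1/2}$. For $k \geq 2$, replace $t$ by $t(1+P^{\lceil k/2 \rceil}y)$ and average over $y$. Only the terms with $gt^2 \equiv w \pmod{P^{\lfloor k/2 \rfloor}}$ survive. Modulo $P^{\lfloor k/2 \rfloor}$, this congruence has at most $2$ unit solutions in odd characteristic and at most $|P|^{\lfloor k/4 \rfloor}$ in characteristic $2$. The sum is thus at most $2|P|^{\lceil k/2 \rceil + \lfloor k/4 \rfloor} \leq 2|P|^{4k/5}$.
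\end{proof}

\begin{lemma} \label{lem25}
Let $1 \leq a \leq b$ and $a+b \leq n$. Let $g$ be monic of degree $a+b$, and let $\alpha_1, \alpha_2, \beta_1, \beta_2 \in \T$. Suppose that no monic $r$ of degree at most $h$ satisfies
\begin{equation} \label{eq2b}
\| r\alpha_i \| \leq q^{2h-a} \quad \text{and} \quad \| r\beta_i \| \leq q^{2h-b} \qquad (i=1,2).
\end{equation}
Let $\Sigma$ be the sum of $\ee(\alpha_1x_1+\alpha_2x_2+\beta_1y_1+\beta_2y_2)$ over the solutions of $x_1y_1-x_2y_2=g$ in which $x_1$, $y_1$ are monic of degrees $a$, $b$ and $\deg x_2<a$, $\deg y_2<b$. Then $|\Sigma| \leq q^{2b-h/5+o(n)}$.
\end{lemma}

\begin{proof}
The pair $(x_i,y_i)$ ranges over the polynomial points of a product $X_i \times Y_i$ of balls of measures $q^a$ and $q^b$. By orthogonality,
$$
\Sigma = \int_{\T} \ee(-\theta g) H_1(\theta) H_2(-\theta) \, d\theta, \qquad H_i(\theta) := \sum_{x_i,y_i} \ee(\theta x_iy_i + \alpha_ix_i + \beta_iy_i).
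$$
Put $R := \lceil (a+b)/2 \rceil$. We use the Farey dissection (see \cite[Section 4]{BV15}). It expresses $\T$ as the disjoint union of the balls $\{ t/r+z : |z|<q^{-R}/|r| \}$, where $r$ is monic, $\deg t < \deg r \leq R$ and $\gcd(t,r)=1$. Poisson summation in the residue classes modulo $r$ gives
$$
H_i \Big( \frac{t}{r}+z \Big) = \frac{1}{|r|} \sum_{u,v \in \F[s]} \ee \Big( -\frac{\bar{t}uv}{r} \Big) I_i \Big( z; \alpha_i - \frac{u}{r}, \beta_i - \frac{v}{r} \Big),
$$
where
$$
I_i(z;\alpha',\beta') := \int_{X_i \times Y_i} \ee(zxy+\alpha'x+\beta'y) \, dx \, dy.
$$

Let $\Delta := \max(1, |z|q^{a+b})$. The integral over $y$ vanishes unless $|zx+\beta'|<q^{-b}$, and the integral over $x$ vanishes unless $|zy+\alpha'|<q^{-a}$. Consequently $|I_i| \leq q^{a+b}/\Delta$, and $I_i=0$ unless $|\alpha'| \leq \Delta q^{-a}$ and $|\beta'| \leq \Delta q^{-b}$. So for given $r$ and $z$, a quadruple $(u_1,v_1,u_2,v_2)$ contributes only if
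$$
|r\alpha_i-u_i| \leq |r|\Delta q^{-a} \quad \text{and} \quad |r\beta_i-v_i| \leq |r|\Delta q^{-b} \qquad (i=1,2).
$$
Since $|r|\Delta \leq q^R$ and $a \leq R \leq b$, there are at most $q^{b-a+5}$ such quadruples. By the hypothesis there are none if $\deg r \leq h$ and $\Delta \leq q^h$.

For each quadruple, the sum over $t$ is a Kloosterman sum. Lemma \ref{lem24} gives
$$
|\Sigma| \leq q^{b-a+2(a+b)+o(n)} \sum_{\deg r \leq R} |r|^{-6/5} |\gcd(r,g)|^{1/5} \int \Delta^{-2} \, dz,
$$
where the integral is restricted to $\Delta>q^h$ when $\deg r \leq h$. For every $j \geq 0$ we have
$$
\int_{\Delta \geq q^j} \Delta^{-2} \, dz \leq 2q^{1-j-a-b}, \qquad \sum_{\deg r=j} |r|^{-6/5}|\gcd(r,g)|^{1/5} \leq q^{-j/5} \sum_{d \mid g} |d|^{-4/5} \leq q^{-j/5+o(n)}.
$$
Therefore $|\Sigma| \leq q^{2b+o(n)}(q^{-h/5}+q^{-h})$.
\end{proof}

\subsection{Proof of Theorem \ref{thm21}} \label{Sub22}

Let $\mathcal{R}_j := \im B + A \im B + \cdots + A^{j-1} \im B$ and define
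\begin{align*}
\Xi & := \{ \xi \in \F^n : r(A)\xi \in \mathcal{R}_{2h+1} \text{ for some monic } r \text{ of degree at most } h \}, \\
S_f & := \{ M \in T_f : d(A+BM,Bu) \geq (1-\eta)n \text{ for every } u \neq 0 \}.
\end{align*}
By controllability, $\mathcal{R}_h$ maps onto the cokernel of each such $r(A)$, so $|\ker r(A)| \leq q^{mh}$. Hence
$$
|\Xi| \leq q^{h+1} \cdot q^{m(2h+1)} \cdot q^{mh} \leq q^{n/(2m)}.
$$

If $f$ is irreducible, then $S_f=T_f$, and Lemma \ref{lem22} gives its size. In general, Lemma \ref{lem23}(a) gives
\begin{equation} \label{eq2c}
|T_f \setminus S_f| \leq q^{mn-n-\eta n+o(n)}.
\end{equation}
Since $\alpha>0.28$, property (R1) follows from Lemma \ref{lem22}. By (\ref{eq2a}), every slice contains at most $q^{\eta n}$ points of $S_f$. This gives (R2) for $S_f \cup S_g$. The sets $S_f$ are disjoint, so it remains to prove (R3) for a single $S_f$.

Let $\xi$ have columns $\xi_1, \ldots, \xi_m$. After relabelling the inputs we may assume that $\xi_1 \notin \Xi$. Let $b_1$, $b_2$ be the first two columns of $B$. Let $\mathcal{G}$ be the set of $M$ for which the vectors $(A+BM)^jb_i$ ($i=1,2$, $0 \leq j<n_0$) are independent. The span of these vectors does not depend on the first two rows of $M$, so $\cM \setminus \mathcal{G}$ is a disjoint union of slices. By Lemma \ref{lem23}(b),
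\begin{equation} \label{eq2d}
|S_f \setminus \mathcal{G}| \leq q^{mn-2\eta n+o(n)} \cdot q^{-n} \cdot q^{\eta n} = q^{mn-n-\eta n+o(n)}.
\end{equation}

Fix the last $m-2$ rows of a matrix in $\mathcal{G}$. Let $A_0$ be the value of $A+BM$ when the first two rows are zero. We will show that
\begin{equation} \label{eq2e}
\Big| \sum_{\chi(A_0+b_1v_1+b_2v_2)=f} \psi(v_1\xi_1+v_2\xi_2) \Big| \leq q^{n-2\eta n+o(n)}.
\end{equation}
Summing (\ref{eq2e}) over the fixed rows and using (\ref{eq2c}) and (\ref{eq2d}) bounds the sum in (R3) by $q^{mn-n-\eta n+o(n)}$. This is enough, because $c=\eta/2$.

Let $U$ be the $A_0$-invariant subspace generated by $b_1$ and $b_2$. The characteristic polynomial in (\ref{eq2e}) is the product of a fixed factor, coming from $\F^n/U$, and a factor that depends only on the restrictions of $v_1$, $v_2$ to $U$. So the sum vanishes unless $\xi_1, \xi_2 \in U$ and the fixed factor divides $f$, say with quotient $g$. In that case it is $q^{2(n-\dim U)}$ times the analogous sum on $U$ with target $g$.

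Apply Brunovsk\'y's theorem to the two-input pair on $U$. This replaces $A_0$ by a matrix $A_1=A+BM_1$ which acts on $U$ as $J_a \oplus J_b$ in a suitable basis, with $a \leq b$. The definition of $\mathcal{G}$ gives $a \geq n_0$. It also replaces each of the pairs $(b_1,b_2)$ and $(\xi_1,\xi_2)$ by a pair with the same span, and multiplies the sum by a root of unity.

Identify a row vector $v_i$ on $U=\F^a \oplus \F^b$ with the coefficient list of a pair of polynomials $(v_i',v_i'')$ of degrees less than $a$ and $b$. The matrix $(sI-J_a)^{-1}$ sends the last basis vector to $s^{-a}(1,s,\ldots,s^{a-1})^T$. So the condition on $v_1$, $v_2$ becomes
$$
\det \begin{pmatrix} s^a-v_1' & -v_1'' \\ -v_2' & s^b-v_2'' \end{pmatrix} = g.
$$
Identify a column vector $(x_0, \ldots, x_{a-1})^T$ with the series $\sum_j x_js^{-j-1}$, and do the same for the second block. Pairing a row with a column then takes the coefficient of $s^{-1}$ in their product, and $A_1$ acts as multiplication by $s$ modulo $\F[s]$. Up to a root of unity, our sum is thus the sum $\Sigma$ of Lemma \ref{lem25}. Its four frequencies are, up to sign, the series of the two frequency vectors.

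Suppose that some monic $r$ of degree at most $h$ satisfies (\ref{eq2b}). Then $r(A_1)$ sends both frequency vectors into the span of the last $2h+1$ basis vectors of each block. This span is contained in $\mathcal{R}_{2h+1}$, so $r(A_1)\xi_1 \in \mathcal{R}_{2h+1}$. By induction on $j$ we have $A_1^j\xi_1-A^j\xi_1 \in \mathcal{R}_j$. Hence $r(A)\xi_1 \in \mathcal{R}_{2h+1}$, contrary to $\xi_1 \notin \Xi$.

Lemma \ref{lem25} therefore applies. The left side of (\ref{eq2e}) is at most
$$
q^{2(n-a-b)} \cdot q^{2b-h/5+o(n)} \leq q^{2n-2n_0-h/5+o(n)} = q^{n-2\eta n+o(n)},
$$
since $h/5 = 4\eta n+O(1)$. $\square$

%---------------------------------------------------------------
\section{Regular sets and random affine spaces of matrices} \label{Sec3}

In this section $S$ is a $\Xi$-regular set, $p$ satisfies
\begin{equation} \label{eq3a}
\frac{3n}{4m} \leq p \leq \frac{3n}{4},
\end{equation}
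and $\ell := n-p$. For independent random matrices $L \in \M_{n \times \ell}(\F)$ and $Y \in \M_{m \times \ell}(\F)$, put
$$
\cW := \{ M \in \cM : ML=Y \}, \qquad N := |\cW \cap S|, \qquad \lambda := \E N = q^{-m\ell}|S|.
$$
Call $L$ \emph{good} if $Lt \notin \Xi \cup \{0\}$ for every nonzero $t \in \F^{\ell}$. A union bound over $t$ gives
\begin{equation} \label{eq3b}
\Prob(L \text{ is not good}) \leq (|\Xi|+1)q^{-p} \leq 2q^{-n/(4m)}.
\end{equation}
We use the constants
$$
Q := q^{m^2}, \qquad D := \left\lceil \frac{4(m+1)}{c} \right\rceil, \qquad \varepsilon := \frac{c}{32Dm^3}, \qquad \Lambda := 2Q^{2D+1},
$$
and write $(N)_j := N(N-1)\cdots(N-j+1)$.

\begin{theorem} \label{thm31}
There are constants $\delta \in (0,1/2)$ and $\Theta>0$ for which the following hold.
\begin{itemize}
\item[(a)] $|\E (N)_j - \lambda^j| \leq q^{-cn/5}(2\lambda+\Lambda j)^j$ for $1 \leq j \leq \varepsilon n$.
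\item[(b)] If $\lambda \leq \delta n$, then $\Prob(N=0) = e^{-\lambda}(1+O(e^{-\delta n}))$.
\item[(c)] If $\lambda \geq \Theta n$, then $\Prob(L \text{ is good and } N=0) \leq q^{-2n}$.
\end{itemize}
\end{theorem}

\subsection{Some lemmas} \label{Sub31}

Let $\sigma$ and $\sigma_0$ be the uniform probability measures on $S$ and on $\cM$. For a function $\nu$ on $\cM$, write $\widehat{\nu}(\xi) := \sum_M \nu(M)\psi(\tr M\xi)$. In this subsection $M_1, M_2, \ldots$ are independent with a common law $\tau$, which is either $\sigma$ or $(\sigma+\sigma_0)/2$.

\begin{lemma} \label{lem32}
\begin{itemize}
\item[(a)] If $G$ has $m$ columns and rank $a<m$, then $GM_1$ takes each value with probability at most $4q^{-an+n/(8m)}$.
\item[(b)] If $G_1, G_2 \in \M_m(\F)$ are nonzero and $H \in \cM$, then $\Prob(G_1M_1+G_2M_2+H \in S) \leq 2q^{-cn}$.
\end{itemize}
\end{lemma}

\begin{proof}
We may assume that each $M_i$ has law $\sigma$ or $\sigma_0$. Let $U \subset \F^m$ have dimension $b \geq 1$. A coset of the space of matrices with columns in $U$ is a union of $q^{(b-1)n}$ slices. By (R2) it contains at most $q^{(b-1)n+n/(8m)}$ points of $S$. Taking $U=\ker G$ and using (R1), we obtain (a). Taking $U=\F^m$, we obtain
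\begin{equation} \label{eq3c}
\mu := q^{-mn}|S| \leq q^{-n+n/(8m)}.
\end{equation}

For (b), suppose first that $G_1$ is singular or that $M_1$ has law $\sigma_0$. The bound in (a) then holds for $G_1$. Condition on $M_2$ and take $U=\im G_1$; the probability is at most $4q^{-n+n/(4m)}$. The same argument applies with the indices exchanged.

In the remaining case both $G_i$ are invertible and both $M_i$ have law $\sigma$. By Fourier inversion the probability is at most
$$
\mu \sum_{\xi} |\widehat{\sigma}(\xi)| \, |\widehat{\sigma}(\xi G_1)| \, |\widehat{\sigma}(\xi G_2)| \leq \mu|\Xi|^m + \mu q^{-cn} \sum_{\xi} |\widehat{\sigma}(\xi)|^2 = \mu|\Xi|^m + q^{-cn}.
$$
Here we used (R3), the Cauchy--Schwarz inequality and Parseval's identity. The bound (\ref{eq3c}) completes the proof.
\end{proof}

Let $Z(M_1, \ldots, M_w)$ be the number of points of $S$ of the form $\sum_j G_jM_j$ with $G_j \in \M_m(\F)$. The next lemma shows that it is very unlikely to be much larger than $w$. Its proof follows the method of \cite{GHK11}.

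\begin{lemma} \label{lem33}
For $1 \leq w \leq \varepsilon n$ and every integer $d \geq 1$,
$$
\Prob\big(Z(M_1, \ldots, M_w)>wQ^{2d+1}\big) \leq q^{(m+1)n-cnd/2}.
$$
\end{lemma}

\begin{proof}
We begin with a combinatorial claim. Let $X \subset \M_m(\F)^w$ have more than $wQ$ elements. Then there are two coordinates $i \neq j$, a subset $X' \subset X$ of size at least $|X|/Q^2$ on which both coordinates are constant, and an element $x \in X$ that differs from these constants in both coordinates.

To prove the claim, let $z_i$ be a most frequent value of the $i$-th coordinate on $X$. For some $i$, at least $Q$ elements have $x_i \neq z_i$, since otherwise $|X| \leq 1+w(Q-1) \leq wQ$. Fix this $i$. For $j \neq i$, let $z_j'$ be a most frequent value of the $j$-th coordinate among the elements with $x_i=z_i$. Only $Q-1$ vectors satisfy $x_i \neq z_i$ and $x_j=z_j'$ for all $j \neq i$. So some $x \in X$ has $x_i \neq z_i$ and $x_j \neq z_j'$ for some $j \neq i$. Let $X'$ consist of the elements with values $z_i$ and $z_j'$ in these two coordinates. This proves the claim.

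Suppose that $Z>wQ^{2d+1}$. Starting from $X=\{ x : \sum_j x_jM_j \in S \}$, apply the claim $d$ times, passing from $X$ to $X'$ each time. We obtain elements $x^{(1)}, \ldots, x^{(d)}$, pairs of coordinates $P_1, \ldots, P_d$, and an element $y$ of the last subset. The vector $x^{(l)}-y$ vanishes on $P_1, \ldots, P_{l-1}$ and is nonzero in both coordinates of $P_l$. In particular the pairs are disjoint. With $H=\sum_j y_jM_j$, we have
\begin{equation} \label{eq3d}
H + \sum_j (x_j^{(l)}-y_j)M_j \in S \qquad (1 \leq l \leq d).
\end{equation}

Now fix the $x^{(l)}$, the $P_l$, $y$ and an arbitrary $H \in \cM$. Reveal first the $M_j$ with $j$ outside all the pairs, and then those indexed by $P_d, P_{d-1}, \ldots, P_1$ in this order. By Lemma \ref{lem32}(b), the conditions (\ref{eq3d}) all hold with probability at most $(2q^{-cn})^d$. A union bound over the fixed data gives $q^{mn}Q^w(2w^2Q^wq^{-cn})^d$. Both $Q^w$ and $2w^2$ are at most $q^{cn/4}$, and the lemma follows.
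\end{proof}

Let $\rk(M_1, \ldots, M_k)$ be the dimension of the span of the rows of the matrices $(I_m \mid M_i)$, and put $\rho := km-\rk(M_1, \ldots, M_k)$. For any given tuple,
\begin{equation} \label{eq3e}
\underset{L,Y}{\Prob}(M_1, \ldots, M_k \in \cW) = q^{-\ell(km-\rho)}.
\end{equation}
We have $\rho=\sum_i a_i$, where
$$
a_i := m - \rk(M_1, \ldots, M_i) + \rk(M_1, \ldots, M_{i-1}).
$$
Call the index $i$ \emph{free} if $a_i=0$, \emph{partial} if $0<a_i<m$, and \emph{redundant} if $a_i=m$. The resulting labelling of $\{1, \ldots, k\}$ is the \emph{pattern} of the tuple. The index $1$ is always free, and deleting the redundant matrices does not change the other $a_i$. A redundant matrix is a combination $\sum_j G_jM_j$ of the non-redundant ones with $\sum_j G_j=I_m$.

\begin{lemma} \label{lem34}
Let $k \leq \varepsilon n$, and let $\pi$ be the event that $(M_1, \ldots, M_k)$ has a given pattern with $u$ partial and $v$ redundant indices. Then
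\begin{equation} \label{eq3f}
\E[q^{\ell\rho}\one_{\pi}] \leq 2q^{-un/(4m)}(\Lambda k/\lambda)^v.
\end{equation}
If $\tau=\sigma$, $u=0$ and $v \geq 1$, then the tuples of distinct matrices contribute at most $2q^{-cn/4}(\Lambda k/\lambda)^v$ to this expectation.
\end{lemma}

\begin{proof}
Condition on the matrices before $M_i$, and let $0<a<m$. If $a_i=a$, then for some $a \times m$ matrix $G$ of rank $a$ the product $GM_i$ lies in a given set of at most $Q^k$ matrices. By Lemma \ref{lem32}(a) and (\ref{eq3a}),
\begin{equation} \label{eq3g}
\E[q^{\ell a_i}\one_{i \text{ is partial}} \mid M_1, \ldots, M_{i-1}] \leq 4mQ^{k+1}q^{-p+n/(8m)} \leq q^{-n/(2m)}.
\end{equation}

Delete the matrices at the positions which the given pattern marks as redundant. Let $Z$ refer to the shortened tuple. Let $\Omega$ equal $q^{\ell\rho}$, computed for the shortened tuple, if that tuple has the required pattern, and $0$ otherwise. By (\ref{eq3g}),
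$$
\E \Omega \leq q^{-un/(2m)}, \qquad \text{and clearly} \quad \Omega \leq q^{mnu}.
$$
The set of all combinations $\sum_j G_jM_j$ of the shortened tuple has $\tau$-measure at most $Z/|S|+Q^kq^{-mn}$. By (\ref{eq3c}) this is at most $(Z+1)/|S|$. Integrating over the deleted matrices gives
\begin{equation} \label{eq3h}
\E[q^{\ell\rho}\one_{\pi}] \leq \lambda^{-v} \, \E[\Omega(Z+1)^v].
\end{equation}

Put $d_0 := D(u+1)$. For $d \geq d_0$, Lemma \ref{lem33} gives
$$
\E[\Omega \one_{Z>kQ^{2d+1}}] \leq q^{mnu+(m+1)n-cnd/2} \leq q^{-un/(2m)-cnd/4}.
$$
Let $0 \leq t \leq 2\varepsilon n$, so that $Q^{2Dt} \leq q^{cn/(8m)}$. Splitting according to the size of $Z$, we obtain
\begin{equation} \label{eq3i}
\E[\Omega(Z+1)^t] \leq q^{-un/(2m)} \Big( (2kQ^{2d_0+1})^t + \sum_{d \geq d_0} q^{-cnd/4}(2kQ^{2d+3})^t \Big) \leq 2q^{-un/(4m)}(\Lambda k)^t.
\end{equation}
The case $t=v$ proves (\ref{eq3f}).

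For the last assertion, suppose that the matrices are distinct. A redundant matrix $\sum_j G_jM_j \in S$ then has at least two nonzero coefficients, because $\sum_j G_j=I_m$. By Lemma \ref{lem32}(b), the shortened tuple has such a combination in $S$ with probability at most $2Q^kq^{-cn} \leq q^{-cn/2}$. We may insert the indicator of this event on the right side of (\ref{eq3h}). Since $u=0$, we have $\Omega \in \{0,1\}$. The Cauchy--Schwarz inequality and (\ref{eq3i}) with $t=2v$ now give the result.
\end{proof}

\subsection{Proof of Theorem \ref{thm31}} \label{Sub32}

(a) Take $\tau=\sigma$. By (\ref{eq3e}),
$$
\E (N)_j = \lambda^j \, \E[q^{\ell\rho} \one_{M_1, \ldots, M_j \text{ are distinct}}].
$$
A given index is partial with probability at most $q^{-n/(2m)}$ by (\ref{eq3g}). It is redundant with probability at most $Q^j/|S| \leq q^{-n/(2m)}$. So all indices are free with probability at least $1-2jq^{-n/(2m)}$. In that case the matrices are distinct and $\rho=0$. By Lemma \ref{lem34}, the other patterns together contribute at most $2q^{-cn/4}(2+\Lambda j/\lambda)^j$ to the expectation. This proves (a).

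\medskip
(b) Fix $\varepsilon_1 \in (0,\varepsilon]$ with $(2+\Lambda)\varepsilon_1 \leq (c \ln q)/10$, and put $k := \lfloor \varepsilon_1n \rfloor$. Suppose that $\lambda \leq k/e^2$. The Bonferroni inequalities and (a) give
$$
|\Prob(N=0)-e^{-\lambda}| \leq \frac{2\lambda^k}{k!} + q^{-cn/5}e^{2\lambda+\Lambda k} \leq 2e^{-k}+q^{-cn/10}.
$$
For a small enough $\delta$, the right side is $O(e^{-2\delta n})$ and $\delta n \leq k/e^2$. Since $e^{-\lambda} \geq e^{-\delta n}$, this proves (b).

\medskip
(c) Let $\nu := \sigma-\sigma_0$ and
$$
\Phi := q^{m\ell} \sum_{M \in \cW} \nu(M) = \sum_{T \in \M_{\ell \times m}(\F)} \widehat{\nu}(LT) \, \psi(-\tr YT).
$$
If $L$ is good and $N=0$, then $|\cW|=q^{mp}$ and $\Phi=-1$.

Put $k := \lfloor \varepsilon n/2 \rfloor$. Expand $\Phi^k$ as a sum over the $\ell \times km$ matrices $(T_1 \mid \cdots \mid T_k)$. Write $\Phi^k=\Phi_{\mathrm{low}}+\Phi_{\mathrm{high}}$, where $\Phi_{\mathrm{low}}$ collects the matrices of rank at most $ck/4$. Both parts are real, since each is invariant under $T_i \mapsto -T_i$ for all $i$.

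Suppose that $L$ is good. Then $|\widehat{\nu}(LT)| \leq q^{-cn}$ for every $T$. For $T=0$ this holds because $\widehat{\nu}(0)=0$, and otherwise it follows from (R3). There are at most $q^{(ck/4)(\ell+km)} \leq q^{ckn/2}$ matrices of rank at most $ck/4$. Hence $|\Phi_{\mathrm{low}}| \leq q^{-ckn/2} \leq 1/2$, and so
\begin{equation} \label{eq3j}
\Prob(L \text{ is good and } N=0) \leq \Prob(|\Phi_{\mathrm{high}}| \geq 1/2) \leq 4\,\E \Phi_{\mathrm{high}}^2.
\end{equation}

The last expectation is taken over all $L$ and $Y$. We have
$$
\Phi_{\mathrm{high}}^2 = \sum_{M_1, \ldots, M_{2k}} \prod_{i=1}^{2k} \nu(M_i) \sum_{(T_1 \mid \cdots \mid T_{2k})} \psi \Big( \sum_{i=1}^{2k} \tr \big( T_i(M_iL-Y) \big) \Big),
$$
where both halves of $(T_1 \mid \cdots \mid T_{2k})$ have rank greater than $ck/4$. The character has expectation $1$ if $\sum_i T_i(I_m \mid M_i)=0$, and expectation $0$ otherwise. This equation has $q^{\ell\rho}$ solutions $(T_1 \mid \cdots \mid T_{2k})$, each of rank at most $\rho$. Take $\tau=(\sigma+\sigma_0)/2$, so that $|\nu| \leq 2\tau$. Then
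$$
\E \Phi_{\mathrm{high}}^2 \leq 4^k \, \E[q^{\ell\rho}\one_{\rho>ck/4}],
$$
where $\rho$ refers to $2k$ independent matrices with law $\tau$.

There are at most $9^k$ patterns. Since $\rho \leq m(u+v)$, only those with $u+v>ck/(4m)$ contribute. Let $\Theta>\Lambda$. For large $n$, both $q^{-n/(4m)}$ and $2k\Lambda/\lambda$ are at most $\Lambda/\Theta$. By (\ref{eq3f}), the right side of (\ref{eq3j}) is at most
$$
8 \cdot 36^k (\Lambda/\Theta)^{ck/(4m)}.
$$
This is at most $q^{-2n}$ if $\Theta$ is a sufficiently large constant. $\square$

%---------------------------------------------------------------
\section{Poisson law and threshold} \label{Sec4}

We first relate output feedback to the affine space $\cW$. Assume (\ref{eq3a}). Let $(A,B,C)$ be a random system conditioned on controllability, and let $M_0 \in \cM$ be random and independent of it. Then $(A+BM_0,B,C)$ has the same distribution as $(A,B,C)$. Its closed loop matrices are
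$$
A+BM, \qquad M \in \cW' := \{ M_0+KC : K \in \M_{m \times p}(\F) \}.
$$

Given that $C$ has rank $p$, each $M \in \cW'$ comes from exactly one $K$. Moreover, $\cW'$ is then a random coset of the space of matrices whose rows lie in a random $p$-dimensional subspace. Given that $L$ has rank $\ell$, the space $\cW$ has the same distribution. The two rank conditions fail with probability $o(1)$, and $(A,B)$ is typical with probability $1-o(1)$.

Thus, at the cost of an error $o(1)$ in total variation, we may fix a typical pair $(A,B)$ and replace the numbers of solutions of (\ref{eq1a}) by the numbers $|\cW \cap T_f|$, simultaneously for all $f$. We will also use that adding rows to $C$ can only enlarge the set of assignable polynomials. Choose $\Gamma$ so that
$$
q^{\Gamma} \geq \max(4\Theta, 2/\delta).
$$

\begin{theorem} \label{main2}
Condition the random system on $(A,B)$ being controllable, and let $n \rightarrow \infty$.
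\begin{itemize}
\item[(a)] If $mp-n \rightarrow \infty$, then any prescribed monic $f_n$ of degree $n$ is assignable with probability $1-o(1)$.
\item[(b)] If $mp-n=r$ is constant and $f_n$ is irreducible, then the number of solutions of $\chi(A+BKC)=f_n$ converges in distribution to a Poisson variable of mean $\alpha q^r$.
\item[(c)] If $0 \leq mp-n \leq \log_q n-\Gamma$, then with probability $1-o(1)$ the proportion of monic irreducible polynomials of degree $n$ that are not assignable is $(1+o(1))\exp(-\alpha q^{mp-n})$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) After deleting rows of $C$ we may assume (\ref{eq3a}), still with $mp-n \rightarrow \infty$. Apply Theorem \ref{thm31}(a) to $S=S_{f_n}$, for which $\lambda \geq q^{mp-n}/4 \rightarrow \infty$. It gives $\E(N)_2=(1+o(1))\lambda^2$, so $\Prob(N=0)=o(1)$ by Chebyshev's inequality.

(b) By Theorem \ref{thm21}, $T_{f_n}$ is $\Xi$-regular and $\lambda=\alpha q^r$. By Theorem \ref{thm31}(a), $\E(N)_j \rightarrow \lambda^j$ for each fixed $j$. The method of moments gives the Poisson limit.

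(c) Let $\lambda=\alpha q^{mp-n}$, so that $2\lambda \leq \delta n$. Let $I \geq q^n/(2n)$ be the number of monic irreducible polynomials of degree $n$. Let $X$ be the number of those $f$ for which $\cW \cap T_f$ is empty. Apply Theorem \ref{thm31}(b) to the sets $T_f$ and to the sets $T_f \cup T_g$ with $f \neq g$. We obtain
$$
\E X = (1+o(1))Ie^{-\lambda}, \qquad \E X(X-1) = (1+o(1))I^2e^{-2\lambda}.
$$
Since $\lambda \leq n/4$, we have $Ie^{-\lambda} \rightarrow \infty$. Chebyshev's inequality shows that $X/(Ie^{-\lambda}) \rightarrow 1$ in probability.
\end{proof}

\begin{theorem} \label{main1}
As $n \rightarrow \infty$, the probability that a random system is pole assignable tends to $\prod_{i \geq m}(1-q^{-i})$ if $mp \geq n+\log_q n+\Gamma$, and to $0$ if $mp \leq n+\log_q n-\Gamma$.
\end{theorem}

\begin{proof}
If $(A,B)$ is not controllable, then all the polynomials $\chi(A+BKC)$ share a nonconstant factor, and the system is not pole assignable. By (\ref{eq1b}), it suffices to show that the probability conditioned on controllability tends to $1$ and to $0$ respectively.

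Suppose that $mp \geq n+\log_q n+\Gamma$. We may take $p$ minimal with this property, and then (\ref{eq3a}) holds. For every $f$, the set $S_f$ has $\lambda \geq q^{mp-n}/4 \geq \Theta n$. The set $\Xi$ is the same for all $f$, and hence so is the event that $L$ is good. By (\ref{eq3b}) and Theorem \ref{thm31}(c),
$$
\Prob(\cW \cap T_f = \emptyset \text{ for some } f) \leq 2q^{-n/(4m)} + q^n \cdot q^{-2n} = o(1).
$$

Suppose that $mp \leq n+\log_q n-\Gamma$. We may take $p$ maximal with this property, and then $mp \geq n$ for large $n$. By Theorem \ref{main2}(c), with probability $1-o(1)$ some irreducible polynomial is not assignable.
\end{proof}

\begin{remark}
The hypothesis $m \geq 2$ is necessary. For $m=1$, formula (\ref{eq2a}) shows that a system is pole assignable exactly when $(A,B)$ is controllable and $C$ has rank $n$. In that case $p-n \rightarrow \infty$ is enough, with no logarithmic term.
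\end{remark}

\end{document}
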